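\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}

\def\RR{{\mathbb{R}}}
\def\bigo{{\mathcal O}}
\def\e{{\mathrm e}}
\def\iu{\mathrm{i}}
\def\eps{\varepsilon}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\FI{F^{\mathrm I}}
\def\FII{F^{\mathrm{II}}}
\def\err{\mathrm{err}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{algorithm}[theo]{Algorithm}
\numberwithin{equation}{section}

\title[Splitting schemes under a general strong magnetic field]{Error estimates of Lie--Trotter splitting schemes under a general strong magnetic field for all step sizes}
\author{Claude}
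\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three Lie--Trotter splitting schemes for a charged particle in a magnetic field of strength $1/\eps$. Wang and Zhao proved that they are of first order uniformly in $\eps$ under the maximal ordering scaling, for steps $h$ that divide the gyration period, and left the general field open. We prove the uniform bound $\bigo(h)$ in the position and the parallel velocity for a general field, provided the rotation angle per step stays below a fixed number less than $\pi$. The threshold $\pi$ is sharp. Under the maximal ordering we obtain the optimal bound for every step size, and it also holds for the whole velocity. For larger steps in a general field, individual orbits need not converge, so we estimate the mean error over the initial data, with no non-resonance condition. For non-degenerate fields this error is $\bigo(h/\sqrt\eps)$, which is sharp for $\eps\lesssim h\lesssim\sqrt\eps$, and it is also $\bigo(\sqrt h+(\eps/h^2)^{1/6})$. As $h\to0$, convergence in the mean holds for all such fields exactly when $h^2/\eps$ has no limit point in $(0,\infty)$.
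\\ \\
{\bf Keywords:} Charged particle dynamics, Strong magnetic field, Splitting scheme, Uniform error estimate, Numerical resonance, Standard map.
\\ \\
{\bf AMS Subject Classification:} 65L20, 65L70, 65P10, 34C29, 78A35.
\end{abstract}

\maketitle

\section{Introduction}

Particle simulations of magnetized plasmas require the repeated solution of the charged-particle dynamics (CPD)
\begin{equation}\label{cpd}
\dot x=v,\qquad \dot v=\frac1\eps\,v\times B(x)+E(x),\quad 0<t\le T,\qquad x(0)=x_0,\quad v(0)=v_0 .
\end{equation}
Here $x,v\in\RR^3$ are the position and the velocity, $B/\eps$ and $E$ are the magnetic and the electric field, and $\eps\in(0,1]$. The particle gyrates around the field lines with a period of order $\eps$. Classical error constants therefore blow up as $\eps\to0$, and one looks for estimates that are uniform in $\eps$.

Many integrators have been designed for this regime. They include asymptotic preserving schemes \cite{FRZ}, uniformly accurate schemes \cite{CCLMZ}, and the variational and Boris-type methods analysed by modulated Fourier expansions in \cite{HL,HLS,HLW,LS}. Among recent contributions, Hochbruck and Merk \cite{HM} treat a family of exponential integrators with large steps in a constant field, and Shen and Wang \cite{SW} construct an exponential integrator for nonconstant fields. Hu, Li and Wang \cite{HuLW} give a splitting scheme with error $\bigo(\eps^{p-2}h^2)$ for fields $B(\eps^px)$, $1\le p\le2$, when the step $h$ divides the gyration period.

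This paper concerns the three Lie--Trotter schemes S1-AVF, S1-SV and S1-VP of Wang and Zhao \cite{WZ}, which are recalled in section \ref{sec:method}. The main theorem of \cite{WZ} (Theorem 3.1 there) assumes the \emph{maximal ordering scaling} $B=B_*(\eps x)$ and a step $h=\eps T_0/N$, where $\eps T_0$ is the gyration period and $N$ is a large integer. It bounds the error in $x$ and in the parallel velocity $v_\parallel$ by $\bigo(h+N^{-m_0})$, with $m_0$ arbitrary. For a general field, \cite[Theorem 4.1]{WZ} gives $\bigo(\eps)$ for non-resonant $h\lesssim\eps$, which does not tend to zero with $h$. The experiments in \cite{WZ} indicate a uniform $\bigo(h)$ error in this case too, and the proof is left open there. We know of no later work that supplies it, or that describes these schemes when the orbit crosses step-size resonances. Loss of accuracy at resonant steps was observed numerically for related methods in \cite{KKKO}.

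We answer this question and then treat the remaining step sizes. Let $\theta=h|B|/\eps$ be the rotation angle per step.
\begin{itemize}
\item For a general field and $\theta\le\theta_0<\pi$, the error in $x$ and $v_\parallel$ is $\bigo(h)$ uniformly in $\eps$. At $\theta=\pi$ it can be of size one.
\item Under the maximal ordering, the error in $x$ and in the whole of $v$ is $\bigo(h/\delta)$ for all $h$ and $\eps$. Here $\delta$ is the distance of $\theta$ from $\{2\pi,4\pi,\dots\}$, capped at one. The bound is attained.
\item For a general non-degenerate field and any step, the mean error over the initial data is
\[
\bigo\Big(\min\Big\{\frac h{\sqrt\eps},\ \sqrt h+\Big(\frac{\eps}{h^2}\Big)^{1/6}\Big\}\Big).
\]
The terms $h/\sqrt\eps$ and $\sqrt h$ are optimal. Convergence can fail when $h^2$ is comparable to $\eps$, and it returns when $h^2\gg\eps$. We do not claim that the exponent $1/6$ is optimal.
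\end{itemize}

The proofs rest on a stability estimate in which the slow variables have weight one and the velocity has weight $\eps$. It reduces the error, for every $h$ and $\eps$, to one oscillatory sum along the numerical solution. We estimate this sum with ideas from several sources. Summation by parts is a standard tool for oscillatory problems \cite{HoL}, and it is used for constant magnetic fields in \cite{HM}. Controlling the time spent near resonances through the invariance of volume goes back to Kasuga \cite{Kasuga} and Neishtadt \cite{Neishtadt} in averaging theory. For $h^2\gg\eps$ the schemes behave like Chirikov's standard map \cite{Chirikov} with a large parameter. Our Lemma \ref{lem:corr} is a six-dimensional counterpart, proved directly, of the finite-time correlation bounds for that map in \cite{Blumenthal,BDZ}.

Section \ref{sec:method} collects the schemes and the assumptions. Section \ref{sec:nonres} proves the uniform bound for non-resonant steps, and section \ref{sec:mean} proves the bounds for arbitrary steps. Section \ref{sec:lower} contains the lower bounds, and section \ref{sec:con} concludes.

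\section{Numerical methods}\label{sec:method}

Let $t_n=nh\le T$. For a vector $B$, define the skew-symmetric matrix $\widehat B$ by $\widehat Bv=v\times B$. Put $b=B/|B|$, $\theta(x)=h|B(x)|/\eps$, $\varphi_1(z)=(\e^z-1)/z$, and
\begin{equation}\label{rod}
Q_s(x)=\e^{s\widehat b}=bb^\intercal+\cos s\,(I-bb^\intercal)+\sin s\;\widehat b,\qquad
R(x)=Q_{\theta(x)}(x)=\e^{\frac h\eps\widehat B(x)} .
\end{equation}

\begin{algorithm}[Lie--Trotter schemes \cite{WZ}]\label{alg}
Start from $x^0=x_0$, $v^0=v_0$. In each step, first rotate the velocity, $w^n=R(x^n)v^n$, and then apply one of the following updates:
\begin{align*}
&\text{S1-AVF:}&&x^{n+1}=x^n+hw^n+\tfrac{h^2}2\bar E,&&v^{n+1}=w^n+h\bar E,\\
&\text{S1-SV:}&&x^{n+1}=x^n+hw^n+\tfrac{h^2}2E(x^n),&&v^{n+1}=w^n+\tfrac h2\big[E(x^n)+E(x^{n+1})\big],\\
&\text{S1-VP:}&&x^{n+1}=x^n+hv^{n+1},&&v^{n+1}=w^n+h\varphi_1\big(\tfrac h\eps\widehat B(x^n)\big)E(x^n),
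\end{align*}
where $\bar E=\int_0^1E(\rho x^n+(1-\rho)x^{n+1})\,d\rho$.
\end{algorithm}

S1-AVF conserves the energy when $E$ is a gradient \cite{WZ}. We need neither this structure nor $\nabla\cdot B=0$. The fields may depend on $\eps$, and we assume the following.

\medskip\noindent\textbf{Assumption (A).} There are vector fields $a,r$ and a constant $M\geq1$ independent of $\eps$ such that
\[
b=a+\eps r,\qquad |B|\ge1/M,\qquad \|B\|_{C^1}+\|E\|_{C^1}+\|a\|_{C^2}+\|r\|_{C^1}\le M,\qquad |x_0|+|v_0|\le M .
\]

The norms are taken on $\RR^3$, although only a fixed ball containing the orbits matters. Assumption (A) covers both settings of \cite{WZ}.
\begin{itemize}
\item \emph{General field:} $B\in C^2$ is independent of $\eps$. Take $a=b$ and $r=0$.
\item \emph{Maximal ordering:} $B(x)=B_*(\eps x)$ with a non-vanishing $B_*\in C^1$. Take the constant vector $a=b(0)$. On a fixed ball, $r$ is bounded in $C^1$ and $\nabla B=\bigo(\eps)$.
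\end{itemize}

We write $X\lesssim Y$ or $X=\bigo(Y)$ if $|X|\le CY$, where $C$ depends on $T$ and on the constants in the hypotheses, but not on $h$, $\eps$ or $n$. Throughout, $h\le h_0$ for a small constant $h_0\leq\min\{1,T\}$ of the same kind. We abbreviate
\[
z^n=(x^n,v^n),\qquad y^n=(x^n,w^n),\qquad \theta^n=\theta(x^n),\qquad \tilde z^n=(\tilde x^n,\tilde v^n)=(x(t_n),v(t_n)).
\]
Let $E_h=E$ for S1-AVF and S1-SV, and $E_h=\varphi_1(\theta\widehat b)E=\int_0^1Q_{s\theta}E\,ds$ for S1-VP.

\begin{lem}\label{lem:basic}
Under (A), the exact and the numerical solutions are uniformly bounded, and
\begin{gather}
x^{n+1}=x^n+hw^n+\bigo(h^2),\qquad v^{n+1}=w^n+hE_h(x^n)+\bigo(h^2),\label{common}\\
\|E_h\|_{C^1}\lesssim1,\qquad b\cdot E_h=b\cdot E,\qquad |E_h-E|\lesssim h/\eps.\label{Eh}
\end{gather}
If $z^0$ ranges over a bounded set $\cD$, there is a product $\cU$ of two balls centred at the origin such that
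\begin{equation}\label{volume}
\int_\cD\phi(y^n)\,dz^0\lesssim\int_\cU\phi(y)\,dy\qquad\text{for all measurable }\phi\ge0 .
\end{equation}
The same holds with $y^0$ in place of $z^0$.
\end{lem}

\begin{proof}
The implicit equation of S1-AVF is a contraction for small $h$. Rotations preserve $|v|$, so $|v^{n+1}|\le|v^n|+hM$, and similarly for the exact solution. This gives the boundedness and \eqref{common}. For \eqref{Eh} use
\[
\varphi_1(\theta\widehat b)=bb^\intercal+\frac{\sin\theta}\theta(I-bb^\intercal)+\frac{1-\cos\theta}\theta\,\widehat b
\]
together with $|\nabla\theta|\lesssim\theta\lesssim h/\eps$.

The rotation $z^n\mapsto y^n$ preserves volume. For S1-SV and S1-VP, the update $y^n\mapsto z^{n+1}$ is a composition of shears. For S1-AVF it reads
\[
hw^n=x^{n+1}-x^n-\tfrac{h^2}2\bar E,\qquad hv^{n+1}=x^{n+1}-x^n+\tfrac{h^2}2\bar E .
\]
Hence both $(x^n,x^{n+1})\mapsto y^n$ and $(x^n,x^{n+1})\mapsto z^{n+1}$ are diffeomorphisms, with Jacobians of modulus $h^{-3}(1+\bigo(h^2))$. In all three cases one step is a diffeomorphism with Jacobian of modulus $1+\bigo(h^2)$, and \eqref{volume} follows.
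\end{proof}

\section{Optimal convergence in the non-resonant case}\label{sec:nonres}

\subsection{Main result}

With $v_\parallel=(b(x)\cdot v)\,b(x)$ for both the exact and the numerical solution, define
\[
\err^n=|x^n-x(t_n)|+|v^n_\parallel-v_\parallel(t_n)| .
\]
The set of resonant angles is $\cR=\{\pi,2\pi,3\pi,\dots\}$. If $a$ is constant, we take the smaller set $\cR=\{2\pi,4\pi,\dots\}$. Note that $0\notin\cR$. We also put
\[
\Lambda=\|\nabla\theta\|_\infty,\qquad L=1+\|\nabla B\|_\infty/\eps .
\]

\begin{theo}[Uniform convergence]\label{thm:main}
Assume (A), and let $\delta\in(0,1]$ satisfy $\dist(\theta(x(t_n)),\cR)\ge\delta$ for all $t_n\le T$. Put
\[
\cE=\frac h\delta+\frac{\Lambda h}{\delta^2}.
\]
There is a constant $c_*>0$, depending only on $M$ and $T$, such that if $\Lambda\cE\le c_*\delta$, then each scheme of Algorithm \ref{alg} satisfies
\[
\err^n\lesssim\cE,\qquad |v^n-v(t_n)|\lesssim L\,\cE,\qquad 0\le n\le T/h .
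\]
The implied constants do not depend on $\delta$.
\end{theo}

\begin{cor}\label{cor:main}
Assume (A).
\begin{itemize}
\item[(a)] For a general field with $h|B(x(t))|/\eps\le\theta_0<\pi$ on $[0,T]$,
\[
\err^n\lesssim h,\qquad |v^n-v(t_n)|\lesssim h/\eps,
\]
with constants depending on $\theta_0$. The same holds if $h\lesssim\eps$ and $\theta(x(t))$ stays at a fixed positive distance from $\cR$.
\item[(b)] Under the maximal ordering, let $\delta=\min\{1,\dist(h|B(0)|/\eps,\{2\pi,4\pi,\dots\})\}>0$. Then, with no relation between $h$ and $\eps$,
\[
|x^n-x(t_n)|+|v^n-v(t_n)|\lesssim h/\delta .
\]
\end{itemize}
\end{cor}

\begin{proof}
All errors are bounded, so we may assume that $h$ is small in (a) and that $h/\delta$ is small in (b). In (a) we have $\Lambda\lesssim1$ and $\cE\lesssim h$. In (b) we have $\Lambda\lesssim h$, $L\lesssim1$ and $\theta(x(t))=h|B(0)|/\eps+\bigo(h)$. So the theorem applies with $\delta/2$, and $\cE\lesssim h/\delta$.
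\end{proof}

\begin{rem}
Part (a) replaces the bound $\bigo(\eps)$ of \cite[Theorem 4.1]{WZ} by $\bigo(h)$ for the same step sizes. Part (b) contains \cite[Theorem 3.1]{WZ} under the same $C^1$ regularity. It removes the condition $h=\eps T_0/N$, allows $h\gg\eps$, and includes the perpendicular velocity. If $|B|$ is constant, then $\Lambda=0$, so $\err^n\lesssim h/\delta$ for all step sizes even when the direction of $B$ varies.
\end{rem}

\begin{rem}
When $\cE$ is small, the induction below keeps $x^n$ in any prescribed neighbourhood of the exact orbit. Assumption (A) is then needed only in that neighbourhood.
\end{rem}

\subsection{Proof of the theorem}\label{ss:proof}

Call a function $f(x,v)$ \emph{admissible} if it is a polynomial of degree at most two in $v$ whose coefficients are uniformly bounded in $C^1$. Its gyration harmonics
\[
f_k(x,v)=\frac1{2\pi}\int_0^{2\pi}f(x,Q_s(x)v)\,\e^{-\iu ks}\,ds,\qquad |k|\le2,
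\]
are admissible. They satisfy $f=\sum_kf_k$ and $f_k(x,Q_s(x)v)=\e^{\iu ks}f_k(x,v)$. By \eqref{common},
\begin{equation}\label{shift}
f_k(z^{j+1})=\e^{\iu k\theta^j}f_k(z^j)+\bigo(h).
\end{equation}
Summation by parts therefore gives, for any numbers $\mu^j$,
\begin{equation}\label{abel}
\Big|\sum_{j<n}\mu^j\big(\e^{\iu k\theta^j}-1\big)f_k(z^j)\Big|\lesssim\max_{j<n}|\mu^j|+\sum_{j<n-1}|\mu^{j+1}-\mu^j| .
\end{equation}
The average $f_0$ is invariant under rotations about $b$. Hence it is a linear combination of $1$, $b\cdot v$, $(b\cdot v)^2$ and $|v|^2$, with coefficients that depend on $x$ and are bounded in $C^1$.

We use the slow variables $Y(x,v)=(x,\ a(x)\cdot v,\ |v|^2/2)$. Since $a\cdot(v\times B)=-\eps r\cdot(v\times B)$, the exact solution satisfies
\[
\frac d{dt}Y=F(x,v):=\big(v,\ \ v\cdot(\nabla a\,v)+a\cdot E-r\cdot(v\times B),\ \ v\cdot E\big),
\]
and $F$ is admissible. Split $F=\FI+\FII$, where $\FII=(0,-r\cdot(v\times B),0)$ for S1-AVF and S1-SV, and $\FII=(0,-r\cdot(v\times B),v\cdot E)$ for S1-VP. Define
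\begin{equation}\label{Sigma}
\Sigma^n=h\sum_{j<n}\sum_{k\ne0}\big(\e^{\iu k\theta^j}-\varphi_1(\iu k\theta^j)\big)\FI_k(z^j).
\end{equation}
The next lemma shows that this sum controls the error. It places no condition on $h/\eps$.

\begin{lem}\label{lem:stab}
Under (A), $\err^n\lesssim h+|\Sigma^n|+h\sum_{j<n}|\Sigma^j|$.
\end{lem}

\begin{proof}
Let $e_x^n=x^n-\tilde x^n$, $e_v^n=v^n-\tilde v^n$ and
\[
e^n=|Y(z^n)-Y(\tilde z^n)|+\eps|e_v^n| .
\]
From $b=a+\eps r$ we get $|b(x^n)\cdot v^n-b(\tilde x^n)\cdot\tilde v^n|\lesssim e^n$. Consequently
\begin{equation}\label{F0}
\err^n+|F_0(z^n)-F_0(\tilde z^n)|\lesssim e^n .
\end{equation}
By the discrete Gronwall inequality, it suffices to prove
\begin{equation}\label{goal}
e^n\lesssim h+|\Sigma^n|+h\sum_{j<n}e^j .
\end{equation}

\textbf{Numerical increments.} With the fields evaluated at $x^j$, we have
\[
a\cdot(w^j-v^j)=-h\int_0^1r\cdot\big(Q_{s\theta^j}v^j\times B\big)\,ds,\qquad
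a\cdot(E_h-E)=-\eps r\cdot(E_h-E)=\bigo(h).
\]
For S1-VP we also have $w^j\cdot E_h=\int_0^1(Q_{s\theta^j}v^j)\cdot E\,ds$. Taylor expansion of $Y$ and \eqref{common} then give
\[
Y(z^{j+1})-Y(z^j)=h\FI(x^j,Q_{\theta^j}v^j)+h\int_0^1\FII(x^j,Q_{s\theta^j}v^j)\,ds+\bigo(h^2).
\]
Introduce the admissible function $G=\sum_{k\ne0}F_k/(\iu k|B|)$, and put
\begin{equation}\label{calG}
\cG(x,v)=h\sum_{k\ne0}\varphi_1(\iu k\theta(x))F_k(x,v)=\eps\big[G(x,R(x)v)-G(x,v)\big].
\end{equation}
Expanding the increments in harmonics and summing, we obtain
\begin{equation}\label{Ynum}
Y(z^n)=Y(z^0)+\sum_{j<n}\big[hF_0(z^j)+\cG(z^j)\big]+\Sigma^n+\bigo(h).
\end{equation}

\textbf{The case $h>\eps$.} By \eqref{calG} and \eqref{abel} with $\mu^j=1$, we have $\sum_{j<n}\cG(z^j)=\bigo(\eps)$. Along the exact solution, $\eps\frac d{dt}G=F-F_0+\bigo(\eps)$, so
\begin{equation}\label{gc}
Y(\tilde z^n)=Y(z^0)+\int_0^{t_n}F_0(x(t),v(t))\,dt+\bigo(\eps).
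\end{equation}
The quantities $x$, $b\cdot v$ and $|v|^2$ have bounded time derivatives. Hence the integral equals $h\sum_{j<n}F_0(\tilde z^j)+\bigo(h)$. Subtracting \eqref{gc} from \eqref{Ynum}, and using \eqref{F0} and $\eps|e_v^n|\lesssim h$, gives \eqref{goal}.

\textbf{Velocity error.} Let $R_j=R(\tilde x^j)$. Freezing the fields at $\tilde x^j$ in the variation-of-constants formula gives, for all $h$ and $\eps$,
\[
\tilde v^{j+1}=R_j\tilde v^j+h\big(\varphi_1(\theta\widehat b)E\big)(\tilde x^j)+\bigo(Lh^2).
\]
Since $\|R(x^j)-R_j\|\lesssim hL|e_x^j|$, comparison with \eqref{common} yields
\begin{equation}\label{ev}
e_v^{j+1}=R_je_v^j+hd^j+\bigo\big(hL(h+|e_x^j|)\big),\qquad d^j=\big(E_h-\varphi_1(\theta\widehat b)E\big)(\tilde x^j)=\bigo(h/\eps).
\end{equation}

\textbf{The case $h\le\eps$.} As $L\lesssim1/\eps$ and $R_j$ is orthogonal, \eqref{ev} implies
\begin{equation}\label{ev2}
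e_v^{j+1}=R_je_v^j+\bigo\Big(\frac h\eps(h+e^j)\Big),\qquad \eps|e_v^n|\lesssim h+h\sum_{j<n}e^j .
\end{equation}
For $0\le s\le1$, freezing the fields gives $v(t_j+sh)=Q_{s\theta(\tilde x^j)}(\tilde x^j)\tilde v^j+\bigo(h)$. Integrating $\dot Y=F$ over each step, we find
\begin{equation}\label{Yex}
Y(\tilde z^n)=Y(z^0)+\sum_{j<n}\big[hF_0(\tilde z^j)+\cG(\tilde z^j)\big]+\bigo(h).
\end{equation}

It remains to compare the two sums of $\cG$. Now $\nabla\theta$ is bounded, so the first expression in \eqref{calG} gives $\cG(z^j)=\cG(\tilde x^j,v^j)+\bigo(he^j)$. Put $m^j=(v^j+\tilde v^j)/2$. Since $G$ is at most quadratic in $v$,
\[
\Delta^j:=G(\tilde x^j,v^j)-G(\tilde x^j,\tilde v^j)=\partial_vG(\tilde x^j,m^j)\,e_v^j .
\]
For the same reason, the second expression in \eqref{calG} gives
\[
\cG(\tilde x^j,v^j)-\cG(\tilde x^j,\tilde v^j)=\eps\big[\partial_vG(\tilde x^j,R_jm^j)\,R_je_v^j-\Delta^j\big].
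\]
We have $\tilde x^{j+1}=\tilde x^j+\bigo(h)$, and \eqref{ev2} gives $m^{j+1}=R_jm^j+\bigo(h+he^j/\eps)$. Therefore the first term in the bracket differs from $\Delta^{j+1}$ by
\[
\bigo\Big(\Big(h+\frac h\eps e^j\Big)|e_v^j|+\frac h\eps(h+e^j)\Big)=\bigo\Big(\frac h\eps(h+e^j)\Big),
\]
where we used both $|e_v^j|\le e^j/\eps$ and $|e_v^j|\lesssim1$. The sum now telescopes. With $\Delta^0=0$ and \eqref{ev2},
\[
\Big|\sum_{j<n}\big[\cG(z^j)-\cG(\tilde z^j)\big]\Big|\lesssim\eps|e_v^n|+h\sum_{j<n}(h+e^j)\lesssim h+h\sum_{j<n}e^j .
\]
Subtracting \eqref{Yex} from \eqref{Ynum}, and using \eqref{F0} and \eqref{ev2}, proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{The oscillatory sum.} The function
\begin{equation}\label{psi}
\psi(\vartheta)=\frac{\e^{\iu\vartheta}-\varphi_1(\iu\vartheta)}{\e^{\iu\vartheta}-1}=\frac12+\iu\Big(\frac1\vartheta-\frac12\cot\frac\vartheta2\Big)
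\end{equation}
is smooth at $0$ and has simple poles at the nonzero multiples of $2\pi$. If $a$ is constant, then $\FI$ is affine in $v$ and the terms $k=\pm2$ are absent from \eqref{Sigma}. Thus, for every $k$ that occurs and all $\vartheta,\vartheta'>0$ at distance at least $\delta/2$ from $\cR$,
\begin{equation}\label{psibound}
|\psi(k\vartheta)|\lesssim\frac1\delta,\qquad|\psi(k\vartheta)-\psi(k\vartheta')|\lesssim\frac{|\vartheta-\vartheta'|}{\delta^2}.
\end{equation}
The second bound follows from the mean value theorem if $|\vartheta-\vartheta'|\le\delta/4$, and from the first bound otherwise.

\textbf{Induction.} Suppose that $|\theta^j-\theta(\tilde x^j)|\le\delta/2$ for $j<n$, which is true for $n=1$. We have $|\theta^{j+1}-\theta^j|\lesssim\Lambda h$. So \eqref{abel} with $\mu^j=\psi(k\theta^j)$ and \eqref{psibound} give $|\Sigma^l|\lesssim\cE$ for all $l\le n$. By Lemma \ref{lem:stab}, $\err^n\le C_*\cE$ with $C_*$ independent of $n$. Choosing $c_*=1/(2C_*)$, we obtain $|\theta^n-\theta(\tilde x^n)|\le\Lambda C_*\cE\le\delta/2$. This closes the induction and proves the first estimate.

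\textbf{The whole velocity.} For S1-VP we have $d^j=0$, and we set $\eta^j=0$. For the other two schemes, set
\[
\eta^j=h(\Gamma E)(\tilde x^j),\qquad \Gamma=\frac12I+\Big(\frac12\cot\frac\theta2-\frac1\theta\Big)\widehat b .
\]
Checking on the eigenvectors of $\widehat b$ shows that $I-\varphi_1(\theta\widehat b)=(I-R)\Gamma$. So $hd^j=(I-R_j)\eta^j$ in all cases. By \eqref{psibound}, $|\eta^j|\lesssim\cE$ and $|\eta^{j+1}-\eta^j|\lesssim h\cE$. Then \eqref{ev} becomes
\[
e_v^{j+1}-\eta^{j+1}=R_j(e_v^j-\eta^j)+\bigo(hL\cE),
\]
and summation gives $|e_v^n|\lesssim L\cE$.
\end{proof}

\section{Convergence for arbitrary step sizes}\label{sec:mean}

\subsection{Main result}

Suppose that $|B|$ varies along the orbit and $h/\eps$ is large. Then the angle $\theta$ must cross $\cR$, and section \ref{sec:lower} shows that some orbits can have an error of size one. We therefore estimate the error in the mean over the initial data, as is natural for particle methods.

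In this section $B$ and $E$ are independent of $\eps$ and bounded in $C^2$, with $\inf|B|>0$. We take $a=b$ and $r=0$. For a bounded measurable set $\cD\subset\RR^6$, put
\[
\cM(h,\eps)=\max_{0\le n\le T/h}\int_\cD\err^n\,dx_0\,dv_0,\qquad K=\frac{h^2}\eps,\qquad q=b\times\nabla|B| .
\]
We use two non-degeneracy conditions. Each is required on every ball $\Omega\subset\RR^3$, with a constant depending on $\Omega$.
\begin{itemize}
\item[(H1)] $\vol\{x\in\Omega:\ |B(x)|\in J\}\le C|J|$ for every interval $J$.
\item[(H2)] $\vol\{x\in\Omega:\ |q(x)|\le s\}\le Cs^2$ for every $s>0$.
\end{itemize}
Both hold if $q$ has no zeros. More generally, for smooth $B$, (H1) holds if the critical points of $|B|$ are non-degenerate, and (H2) holds if the two components of $q$ in the plane $b^\perp$ vanish transversally. Some condition is necessary, as Problem 1 in section \ref{sec:lower} shows.

\begin{theo}[Convergence in the mean]\label{thm:mean}
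For each scheme of Algorithm \ref{alg}, all $h\le h_0$ and all $\eps\in(0,1]$, the following hold.
\begin{itemize}
\item[(a)] Under (H1), $\cM(h,\eps)\lesssim h/\sqrt\eps$.
\item[(b)] Under (H2), $\cM(h,\eps)\lesssim\sqrt h+(\eps/h^2)^{1/6}$.
\end{itemize}
\end{theo}

If $h\le\eps/M$, then $\theta\le1$, and both bounds follow from Corollary \ref{cor:main}(a). So we assume $\eps\lesssim h$ from now on. Let $f=\FI-\FI_0$. By \eqref{abel} with $\mu^j=1$, applied to $f_k/|B|$,
\[
h\sum_{j<n}\varphi_1(\iu k\theta^j)f_k(z^j)=\eps\sum_{j<n}\big(\e^{\iu k\theta^j}-1\big)\frac{f_k(z^j)}{\iu k|B(x^j)|}=\bigo(\eps).
\]
Together with \eqref{shift}, this gives
\begin{equation}\label{Sigma2}
\Sigma^n=h\sum_{j<n}f(y^j)+\bigo(h)=h\sum_{j<n}f(z^j)+\bigo(h).
\end{equation}
By Lemma \ref{lem:stab}, it suffices to bound $\int_\cD|\Sigma^n|\,dz^0$ uniformly in $n$. The errors are bounded, so (a) is trivial for $K\ge1$ and (b) is trivial for $K\le1$.

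\subsection{Proof for $h^2\le\eps$}

Let $\sigma=\sqrt K\le1$, and define
\[
\omega(\vartheta)=\frac{\sigma^2}{|\e^{\iu\vartheta}-1|^2+\sigma^2},\qquad
\mu(\vartheta)=\frac{\e^{-\iu\vartheta}-1}{|\e^{\iu\vartheta}-1|^2+\sigma^2}.
\]
Then $1=\mu(\vartheta)(\e^{\iu\vartheta}-1)+\omega(\vartheta)$, and direct computation gives
\[
|\mu|\le\frac1{2\sigma},\qquad|\mu'|\le\frac{3\omega}{\sigma^2},\qquad|\omega'|\le\frac\omega\sigma,\qquad\int_0^{2\pi}\omega\,d\vartheta\lesssim\sigma .
\]
We have $|\theta^{j+1}-\theta^j|\lesssim K=\sigma^2\le\sigma$. So $\omega$ varies by a bounded factor between $k\theta^j$ and $k\theta^{j+1}$, and
\[
|\mu(k\theta^{j+1})-\mu(k\theta^j)|\lesssim\omega(k\theta^j).
\]
Insert the decomposition of $1$, with $\vartheta=k\theta^j$, in front of each $f_k(z^j)$ in \eqref{Sigma2}. By \eqref{abel},
\[
|\Sigma^n|\lesssim\frac h\sigma+h\sum_{j<n}\big[\omega(\theta^j)+\omega(2\theta^j)\big].
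\]
For $k=1,2$, we use \eqref{volume}, then (H1), and then the periodicity of $\omega$:
\[
\int_\cD\omega(k\theta^j)\,dz^0\lesssim\int_0^M\omega\Big(\frac{kh\beta}\eps\Big)\,d\beta\lesssim\Big(1+\frac\eps h\Big)\int_0^{2\pi}\omega\,d\vartheta\lesssim\sigma .
\]
Finally $h/\sigma=\sqrt\eps\lesssim h/\sqrt\eps=\sigma$. This proves Theorem \ref{thm:mean}(a).\qed

\subsection{Proof for $h^2\ge\eps$}

Now $K\ge1$. A small change of the gyration phase moves the next position in proportion to $h$, and hence changes the next rotation angle in proportion to $K$. The following lemma shows that this makes each new phase almost independent of the past.

\begin{lem}\label{lem:corr}
Assume (H2) and $K\ge1$. Let $\cU$ be the product of a bounded measurable set in $x$ and a ball centred at $w=0$, and regard $y^j$ as a function of $y^0\in\cU$. Let $g$ be a real scalar admissible function with $g_0=0$. Let $\phi(y^0,\dots,y^{n-1})$ be a $C^1$ function such that $\phi$ and each $\partial\phi/\partial y^j$ are bounded by one along the orbits. Then
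\[
\Big|\int_\cU\phi\,g(y^n)\,dy^0\Big|\lesssim n\big(K^{-1/2}+h^2\big),\qquad1\le n\le T/h .
\]
If $q$ has no zeros, the term $h^2$ can be dropped.
\end{lem}

\begin{proof}
The set $\cU$ is foliated by the circles $y^0(s)=(x,Q_s(x)w)$, $0\le s\le2\pi$, and $Q_s$ preserves volume. We first work on one circle, where a prime denotes $d/ds$.

\textbf{Tangent dynamics.} Write the update as $x^{j+1}=x^+(y^j)$, $v^{j+1}=v^+(y^j)$. Both maps have bounded first derivatives; for S1-VP this uses \eqref{Eh}. Moreover $\partial_wx^+=hA$, where $A=I$ for S1-SV and S1-VP, and $\|A-I\|_{C^1}\lesssim h^2$ for S1-AVF. Define
\[
c(x,w)=\nabla|B|\big(x^+(x,w)\big)\cdot A(x,w)\big(w\times b(x)\big),\qquad c_j=c(y^j).
\]
On bounded sets, $c$ is bounded in $C^1$ and
\begin{equation}\label{dc}
|\nabla_wc(x,w)-q(x)|\le C_0h .
\end{equation}
Define $X_j$, $\ell_j$ and $\zeta_j$ by
\[
(x^j)'=hX_j,\qquad(w^j)'=\ell_j\,w^j\times b(x^j)+\zeta_j,\qquad\ell_0=1,\qquad\ell_j=K\,\nabla|B|(x^j)\cdot X_j\quad(j\ge1),
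\]
and put $\nu_j=|X_j|+|\zeta_j|$. Note that $\nu_0=0$. Differentiating the update gives
\[
X_{j+1}=A(y^j)(w^j)'+\bigo(|X_j|),\qquad|(v^{j+1})'|\lesssim|\ell_j|+\nu_j .
\]
Next differentiate $w^{j+1}=R(x^{j+1})v^{j+1}$ by means of \eqref{rod}. The derivative of the angle produces exactly $\ell_{j+1}\,w^{j+1}\times b(x^{j+1})$. The derivative of the axis is $\bigo(h|X_{j+1}|)$, uniformly in the angle. Hence $|\zeta_{j+1}|\lesssim|(v^{j+1})'|+h|X_{j+1}|$. Altogether, for some constant $C_1\ge1$,
\begin{equation}\label{rec}
|\ell_{j+1}-Kc_j\ell_j|\le C_1K\nu_j,\qquad\nu_{j+1}\le C_1(|\ell_j|+\nu_j).
\end{equation}

\textbf{Expansion.} Put
\[
\gamma=4C_1K^{-1/2},\qquad\Xi=\sum_{j<n}\frac{\gamma^2}{c_j^2},\qquad\lambda=\prod_{j<n}Kc_j,
\]
with $\Xi=\infty$ if some $c_j$ vanishes. Consider a point where $\Xi<1$. There $|c_j|>\gamma$, so $K|c_j|\ge4C_1$ for all $j<n$. We claim that, for $j<n$,
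\begin{equation}\label{cone}
\ell_{j+1}=Kc_j\ell_j(1+\kappa_j),\qquad\nu_{j+1}\le\frac{4C_1|\ell_{j+1}|}{K|c_j|}\le|\ell_{j+1}|,
\end{equation}
where $\kappa_0=0$ and $|\kappa_j|\le\gamma^2/(4|c_jc_{j-1}|)\le1/4$ for $j\ge1$.

For $j=0$ this follows from \eqref{rec} and $\nu_0=0$. Suppose it holds for $j-1$. Then $C_1K\nu_j\le4C_1^2|\ell_j|/|c_{j-1}|$, which gives the bound on $\kappa_j$. It follows that $|\ell_{j+1}|\ge K|c_j\ell_j|/2$, and so $\nu_{j+1}\le2C_1|\ell_j|\le4C_1|\ell_{j+1}|/(K|c_j|)$. This proves the claim.

By the arithmetic-geometric mean inequality, $\sum_j|\kappa_j|\le\Xi/4$. Also $|\ell_{j+1}|\ge2|\ell_j|$ and $|(y^j)'|\lesssim|\ell_j|$. Therefore
\begin{equation}\label{expand}
\frac{\ell_n}\lambda=1+\bigo(\Xi),\qquad\nu_n\lesssim\gamma|\lambda|,\qquad\sum_{j<n}|(y^j)'|\lesssim|\ell_{n-1}|\lesssim\frac{|\lambda|}{K|c_{n-1}|}.
\end{equation}

\textbf{Integration by parts.} The function $\check g=\sum_{k\ne0}g_k/(\iu k)$ satisfies $\nabla_w\check g\cdot(w\times b)=g$. So $(\check g(y^n))'=\ell_ng(y^n)+\bigo(\nu_n)$, and where $\Xi<1$ we get from \eqref{expand}
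\[
g(y^n)=\lambda^{-1}\big(\check g(y^n)\big)'+\bigo(\Xi+\gamma).
\]
The functions $\phi$, $\lambda$ and $\Xi$ depend only on $y^0,\dots,y^{n-1}$. The last bound in \eqref{expand} thus gives
\[
|\phi'|\lesssim\frac{|\lambda|}{K\gamma}\lesssim\gamma|\lambda|,\qquad
|\Xi'|+\Big|\frac{\lambda'}\lambda\Big|\lesssim\sum_{j<n}\frac{|(y^j)'|}{|c_j|}\lesssim\max_{j<n}\frac{|\lambda|}{K|c_jc_{n-1}|}\lesssim\Xi\,|\lambda| .
\]
Let $\chi=(\max\{1-\Xi,0\})^2$. Then $\phi\chi/\lambda$, extended by zero, is a $C^1$ function on the circle, and its derivative is $\bigo(\min\{1,\Xi\}+\gamma)$. Also $0\le1-\chi\le2\min\{1,\Xi\}$. Write $\phi g=\phi\chi g+\phi(1-\chi)g$ and integrate the first term by parts in $s$. Integrating over all circles, we obtain
\[
\Big|\int_\cU\phi\,g(y^n)\,dy^0\Big|\lesssim\gamma+\int_\cU\min\{1,\Xi\}\,dy^0\le\gamma+\sum_{j<n}\int_\cU\min\Big\{1,\frac{\gamma^2}{c_j^2}\Big\}\,dy^0 .
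\]

\textbf{The exceptional set.} By \eqref{volume}, each integral in the last sum is at most a constant times $\int\min\{1,\gamma^2/c^2\}\,dx\,dw$, taken over a fixed product of balls. Fix $x$ with $|q(x)|\ge2C_0h$. By \eqref{dc}, $c$ has slope at least $|q(x)|/2$ along every segment in $w$ parallel to $q(x)$. So the integral in $w$ is $\bigo(\gamma/|q(x)|)$, and $1/|q|$ is locally integrable by (H2). The remaining points $x$ form a set of volume $\bigo(h^2)$, again by (H2). This set is empty for small $h$ if $q$ has no zeros. Each integral is therefore $\bigo(\gamma+h^2)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}(b)]
Let $g$ be a component of $f$, and let $\cU$ be the set from \eqref{volume}. For orbits starting at $y^0\in\cU$, put $S_n=\sum_{j<n}g(y^j)$. Fix an integer $m$ with $1\le m\le T/h$, and let $V(S)=\sqrt{m+S^2}$. Then $|V'|\le1$ and $0\le V''\le m^{-1/2}$, so
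\[
V(S_{n+1})\le V(S_n)+V'(S_n)\,g(y^n)+Cm^{-1/2}.
\]
The middle term vanishes for $n=0$. For $n\ge1$, Lemma \ref{lem:corr} applies to it with $\phi$ a fixed multiple of $V'(S_n)$. Summing over the steps gives, for $n\le m$,
\[
\int_\cU|S_n|\,dy^0\le\int_\cU V(S_n)\,dy^0\lesssim\sqrt m+m^2\big(K^{-1/2}+h^2\big).
\]
Cut the first sum in \eqref{Sigma2} into at most $2T/(mh)$ blocks of length at most $m$. Each block is a function of its first point, so \eqref{volume} reduces it to the estimate just proved. Hence, for all $n\le T/h$,
\[
\int_\cD|\Sigma^n|\,dz^0\lesssim h+m^{-1/2}+m\big(K^{-1/2}+h^2\big).
\]
The choice $m=\lfloor\min\{K^{1/3},T/h\}\rfloor$ gives $\bigo(\sqrt h+K^{-1/6})$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Three examples show how far the estimates are optimal. In each of them $B$ is divergence-free, $T=1$ and $E=0$. The three schemes then coincide:
\[
v^{n+1}=R(x^n)v^n,\qquad x^{n+1}=x^n+hv^{n+1}.
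\]
Subscripts $1,2,3$ denote Cartesian components. We let $N=\lfloor1/h\rfloor$ with $h\le1/4$, and $\varrho=\sqrt{v_1^2+v_2^2}$.

\vskip2mm\noindent\textbf{Problem 1. (Constant field)} Let $B=(0,0,1)^\intercal$, so that $\theta=h/\eps$. Each step multiplies $v_1+\iu v_2$ by $\e^{-\iu\theta}$. Summing the geometric series gives, with $\psi$ from \eqref{psi},
\[
|x^n-x(t_n)|=2h\varrho\,|\psi(\theta)|\,|\sin(n\theta/2)| .
\]
With $\delta$ as in Corollary \ref{cor:main}(b), we have $|\psi(\theta)|\gtrsim1/\delta$. Moreover
\[
\max_{n\le N}|\sin(n\theta/2)|\gtrsim\min\{1,N\dist(\theta,2\pi\mathbb Z)\},\qquad N\theta\gtrsim1 .
\]
Therefore
\[
\max_{n\le N}|x^n-x(t_n)|\gtrsim\varrho\min\{1,h/\delta\},
\]
and by continuity this includes $\delta=0$. So the order $h$ and the factor $1/\delta$ in Corollary \ref{cor:main} cannot be improved.

\vskip2mm\noindent\textbf{Problem 2. (The threshold $\pi$)} Let
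\[
B=b=(0,\sin x_1,\cos x_1)^\intercal,\qquad h=\pi\eps,\qquad x_0=0,\qquad v_0=(1,0,1)^\intercal .
\]
Write $u=v\cdot b$ and $p=v\cdot\partial_{x_1}b$. The exact solution satisfies $\dot u=v_1p$ and $\eps\dot v_1=p$. Hence $u(t)=1+\eps(v_1(t)^2-1)/2=1+\bigo(h)$.

In the scheme, the rotation by $\pi$ reverses $v_1$ and $p$. Then $x_1$ changes by $(-1)^{n+1}h$, which turns the frame $(b,\partial_{x_1}b)$ by this angle. With $\bar p^n=(-1)^np^n$, we obtain
\[
u^{n+1}=u^n\cos h+\bar p^n\sin h,\qquad\bar p^{n+1}=-u^n\sin h+\bar p^n\cos h .
\]
Thus $u^n=\cos t_n$, and $\err^N\ge1-\cos1-\bigo(h)$. Corollary \ref{cor:main}(a) is therefore false for $\theta_0=\pi$.

\vskip2mm\noindent\textbf{Problem 3. (Field with a gradient)} Let $B=(0,0,\beta(x_1))^\intercal$, where $\beta$ is smooth and bounded in $C^2$, $\inf\beta>0$, $\beta'>0$, and $\beta(s)=s$ on $[1,5]$. Then $q$ has no zeros, so (H1) and (H2) hold. Take $\cD=[2,4]^3\times\{|v|\le1\}$. All orbits from $\cD$ keep $x_1\in[1,5]$, and $\varrho$ is conserved.

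\begin{prop}\label{prop:lower}
In Problem 3, for $2\pi\eps\le h\le\min\{h_0,1/4\}$,
\begin{equation}\label{lower1}
\sup_{z^0\in\cD}\err^N\gtrsim\min\{1,K^{-1}\},\qquad\cM(h,\eps)\gtrsim\min\{\sqrt K,K^{-3}\}.
\end{equation}
Moreover, $\liminf_{\eps\to0}\cM(h,\eps)\gtrsim\sqrt h$ for every small $h$.
\end{prop}

We use Moser's small twist theorem \cite{Moser} (see also \cite{SM}) in the following form. Let $\Omega$ be an analytic function on $[I_1,I_2]$ with $\Omega'\ne0$. Then there are $l\in\mathbb N$ and $\eta>0$ with this property. Let $0<\tau\le1$, and let
\[
(\vartheta,I)\mapsto\big(\vartheta+\tau\Omega(I)+\tau P_1(\vartheta,I),\ I+\tau P_2(\vartheta,I)\big)
\]
be an analytic injective map on the annulus $(\RR/2\pi\mathbb Z)\times[I_1,I_2]$ with $\|P_1\|_{C^l}+\|P_2\|_{C^l}\le\eta$. Suppose that every simple closed curve encircling the annulus meets its image. Then the map has an invariant closed curve in the annulus that is a graph over $\vartheta$.

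\begin{proof}
\textbf{Exact solution.} We have $\eps\dot v_1=x_1v_2$ and $\eps\dot v_2=-x_1v_1$. Dividing by $x_1\ge1$ and integrating by parts gives
\begin{equation}\label{exact3}
|x_1(t)-x_1(0)|\le3\eps\varrho,\qquad|x_2(t)-x_2(0)|\le3\eps\varrho,\qquad0\le t\le1 .
\end{equation}

\textbf{Reduction to the standard map.} Write $v_1^n=-\varrho\sin\alpha^n$ and $v_2^n=-\varrho\cos\alpha^n$. The scheme becomes
\[
\alpha^{n+1}=\alpha^n+\theta^n,\qquad\theta^{n+1}=\theta^n-K\varrho\sin\alpha^{n+1}.
\]
Put $\tau=\sqrt{K\varrho}$ and $\theta^n=2\pi k+\tau p^n$ with a fixed integer $k$. Modulo $2\pi$ in $\alpha$,
\begin{equation}\label{std}
\alpha^{n+1}=\alpha^n+\tau p^n,\qquad p^{n+1}=p^n-\tau\sin\alpha^{n+1}.
\end{equation}
This is an area-preserving map of the plane that fixes the origin. On compact sets and in every $C^l$ norm, it differs by $\bigo(\tau^2)$ from the time-$\tau$ flow of the pendulum $H=p^2/2+1-\cos\alpha$.

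Use action-angle variables on the annulus $1/8\le H\le1/4$, $|\alpha|<\pi$. There the frequency of the pendulum has nonzero derivative, and \eqref{std} has the form in Moser's theorem with $P_1,P_2=\bigo(\tau)$. The intersection property holds because area is preserved and the origin is fixed. So there is $\tau_0\in(0,1]$ such that, for $\tau\le\tau_0$, the annulus contains an invariant curve. The interior of this curve is invariant. Consequently $|\alpha^0|,|p^0|\le1/4$ implies $\cos\alpha^n\ge3/4$ for all $n$. For such data,
\[
|x_2^N-x_2^0|=h\varrho\sum_{n=1}^N\cos\alpha^n\ge\frac\varrho2 .
\]
Since $\eps\le1/(8\pi)$, \eqref{exact3} gives $\err^N\ge\varrho/4$.

\textbf{Volume of the trapped data.} Let $\varrho_*=\min\{1/2,\tau_0^2/K\}$. Consider the data in $\cD$ with
\[
\varrho_*/2\le\varrho\le\varrho_*,\qquad|v_3|\le1/2,\qquad|\alpha^0|\le1/4,\qquad\dist(\theta^0,2\pi\mathbb Z)\le\tau/4 .
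\]
As $x_1^0$ runs through $[2,4]$, the angle $\theta^0$ covers an interval of length $2h/\eps\ge4\pi$. So these data have volume $\gtrsim\varrho_*^2\sqrt{K\varrho_*}$, and each has error at least $\varrho_*/8$. This proves \eqref{lower1}.

\textbf{The limit $\eps\to0$.} Fix $h$, so that $K\to\infty$. The map $z^0\mapsto y^0$ preserves $\cD$ and its volume, and $x_1^N-x_1^0=hS_N$ with $S_n=\sum_{j<n}w_1^j$. Apply Lemma \ref{lem:corr}, without the term $h^2$, to $g=w_1$ and to $g=w_1^2-w_2^2$. For each $n<N$, the integrals over $\cD$ of $S_nw_1^n$, $S_n^3w_1^n$ and $(w_1^n)^2-\varrho^2/2$ tend to zero; for $n=0$ they vanish. Expanding $(S_n+w_1^n)^2$ and $(S_n+w_1^n)^4$, we find
\[
\int_\cD S_{n+1}^2=\int_\cD S_n^2+\frac12\int_\cD\varrho^2+o(1),\qquad
\int_\cD S_{n+1}^4\le\int_\cD S_n^4+C\int_\cD(S_n^2+1)+o(1).
\]
Hence $\lim\int_\cD S_N^2\gtrsim N$ and $\limsup\int_\cD S_N^4\lesssim N^2$. H\"older's inequality $\int S_N^2\le(\int|S_N|)^{2/3}(\int S_N^4)^{1/3}$ now gives $\liminf\int_\cD|S_N|\gtrsim\sqrt N$. Together with \eqref{exact3}, this proves the last claim.
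\end{proof}

In Problem 3 the mean error is thus of exact order $h/\sqrt\eps$ for $2\pi\eps\le h\le\sqrt\eps$. In the same range, the worst error is of size one. We also obtain a criterion for convergence.

\begin{cor}
Let $(h_i,\eps_i)$ be a sequence with $h_i\to0$ and $\eps_i\in(0,1]$. Then $\cM(h_i,\eps_i)\to0$ for all $T$, all $\cD$ and all fields satisfying the assumptions of section \ref{sec:mean}, including (H1) and (H2), if and only if $h_i^2/\eps_i$ has no limit point in $(0,\infty)$.
\end{cor}

\begin{proof}
If there is no such limit point, Theorem \ref{thm:mean} gives $\cM\lesssim\min\{\sqrt K,\sqrt h+K^{-1/6}\}\to0$. If $K$ tends to a finite positive limit along a subsequence, then $h/\eps=K/h\to\infty$ along it, and \eqref{lower1} applies.
\end{proof}

\section{Conclusion}\label{sec:con}

The Lie--Trotter schemes S1-AVF, S1-SV and S1-VP are of first order in the position and the parallel velocity, uniformly in $\eps$, under a general strong magnetic field. This holds up to the sharp threshold of two steps per gyration. Under the maximal ordering, the optimal bound holds for all step sizes and for the whole velocity. For larger steps in a general field, resonances can trap orbits, and the mean error is governed by $h^2/\eps$. Its optimal order is $h/\sqrt\eps$ for $\eps\lesssim h\lesssim\sqrt\eps$, and $\sqrt h$ in the limit $\eps\to0$.

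One quantitative question remains open. For $h^2\gg\eps$, our upper bound contains $(\eps/h^2)^{1/6}$, while the lower bound is $(\eps/h^2)^3$. In Problem 3, finding the true exponent amounts to estimating long Birkhoff averages of the standard map with a fixed large parameter.

\end{document}
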